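\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\EE{\mathbb{E}}\def\PP{\mathbb{P}}\def\RR{\mathbb{R}}\def\ZZ{\mathbb{Z}}\def\BB{\mathbb{B}}
\def\cQ{\mathcal{Q}}\def\cC{\mathcal{C}}\def\cF{\mathcal{F}}\def\cM{\mathcal{M}}\def\cN{\mathcal{N}}
\def\La{\Lambda}\def\la{\lambda}\def\ga{\gamma}\def\ep{\epsilon}\def\one{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The dimension of the $\La$-Fleming-Viot support]
{The exact dimension of the support for the $\La$-Fleming-Viot process with underlying Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

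\begin{abstract}
We determine the Hausdorff and packing dimensions of the support of the $\La$-Fleming-Viot process with underlying Brownian motion in $\RR^d$. The formulas hold almost surely at all positive times, for every $d$ and every $\La$ without an atom at $1$. We also find the Hausdorff dimension of the union of the supports over a set $E$ of positive times, simultaneously for all $E$. For the Beta$(2-\beta,\beta)$-coalescent with $1<\beta<2$ it equals $\min\{d,\,2/(\beta-1)+2\dim_H E\}$.
\end{abstract}
\maketitle

\section{Introduction}
The $\La$-Fleming-Viot process $X$ models a population of constant size in which the offspring of one individual may replace a positive fraction of the others. It takes values in the space of probability measures, and its genealogy is the $\La$-coalescent. When the individuals move as Brownian motions in $\RR^d$, the closed support $S(t)$ of $X(t)$ is a random subset of $\RR^d$. This paper is about its size.

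For Kingman's coalescent, Dawson and Hochberg \cite{DH} proved that at a fixed time the support is compact and has dimension at most two, and Reimers \cite{Rei} obtained a dimension bound that is uniform in time. Liu and Zhou \cite[Theorem 4.1]{LZ1} treated coalescents with multiple collisions. They assumed a condition on the rates under which the expected time to come down to $m$ blocks is $O(m^{-\alpha})$, and showed that at a fixed time $S(t)$ is compact with Hausdorff dimension at most $2/\alpha$. They also gave the lower bound $2$ for $d\ge2$. For the Beta$(2-\beta,\beta)$-coalescent these results place the dimension between $2$ and $2/(\beta-1)$. Under a similar condition the same authors \cite{LZ2} made the upper bound uniform in time and bounded the dimension of the range by $2+2/\alpha$; see \cite{LZ3} for exact moduli of continuity. The metric space of the Beta-coalescent itself has dimension $1/(\beta-1)$, by Berestycki, Berestycki and Schweinsberg \cite{BBS}.

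More is known for super-Brownian motion, where the branching property is available. After work of Tribe \cite{Tri}, Serlet \cite{Ser} and Delmas \cite{Del}, Duquesne and Le Gall \cite{DLG} showed that the range over a fixed regular compact time set $E$ has Hausdorff dimension $d\wedge(2/(\beta^*-1)+2\dim_HE)$ on the event of survival. Here $\beta^*$ is the upper index of the branching mechanism, and the lower index is assumed to exceed $1$. For stable branching, Balan\c{c}a and Mytnik \cite{BM} obtained statements that are uniform in time, and in high dimensions also uniform over a class of time sets. Duhalde and Duquesne \cite{DD} studied the packing measure and packing dimension of the range.

In this paper we compute the dimensions of $S(t)$ with no assumption on the coalescence rates. Let $\ga_b$ be the rate at which the number of blocks decreases when there are $b$ of them, and put
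\[
\rho_m=\sum_{b=m+1}^\infty\frac1{\sqrt{b\ga_b}},\qquad
D=\liminf_{m\to\infty}\frac{\log m}{\log(1/\rho_m)},
\]
with $D=\infty$ if the series diverges. We prove that almost surely $\dim_HS(t)=d\wedge D$ for all $t>0$. We find the packing dimension and the logarithmic order of the covering numbers as well. We then determine the Hausdorff dimension of $\bigcup_{t\in E}S(t)$ for all sets $E\subset(0,\infty)$ at once. In particular, the range has dimension $d\wedge(D+2)$. Under the hypothesis of \cite{LZ1} one has $D=2/(\beta^*-1)$, where $\beta^*$ is now the upper index of $(\ga_b)$, as the superprocess results suggest. In general this formula is false, even when the support is compact. Our results concern dimensions, and we do not address exact Hausdorff measure functions.

The upper bound refines the covering by families of ancestors used in \cite{DH,LZ1,LZ2}. Over a time interval of length $\rho_m^2$ the support stays in about $m$ balls of radius about $\rho_m$. Most of the work is in the lower bound, where we show directly that no small family of cubes covers the support. Given such a family, we construct regions $G_k$ that move away from it, so that Brownian motion goes from $G_k$ to $G_{k+1}$ with probability bounded below. By the lookdown construction, a fixed fraction of the mass in $G_k$ then reaches $G_{k+1}$, except on an event of exponentially small probability. The region $G_k$ is described by a short list of cubes, so we can take a union bound over all possible regions. The cover and the time set may therefore depend on the whole path of $X$.

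Section \ref{s2} collects the facts we need about the coalescence rates, and Section \ref{s3} recalls the lookdown construction. In Section \ref{s4} we state and prove the main results and work out some examples.

\section{The $\La$-coalescent}\label{s2}

\subsection{The coalescence rates}
Let $\La$ be a nonzero finite measure on $[0,1]$, with total mass $|\La|$. In the $\La$-coalescent of Pitman \cite{Pit} and Sagitov \cite{Sag}, any given $k$ out of $b$ blocks merge at rate
\[
\la_{b,k}=\int_{[0,1]}x^{k-2}(1-x)^{b-k}\La(dx),\qquad 2\le k\le b.
\]
For $b\ge2$ and $m\ge1$ set
\[
\ga_b=\sum_{k=2}^b(k-1)\binom bk\la_{b,k},\qquad r_b=\frac{\ga_b}{b},\qquad
\rho_m=\sum_{b>m}\frac1{b\sqrt{r_b}}\in(0,\infty].
\]
We assume throughout that $\La(\{1\})=0$. An atom at $1$ would collapse the support to a point at the times of a Poisson process.

The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on $\La$, on $d$ and on parameters fixed at the start of an argument. We write $f\asymp g$ if $cg\le f\le Cg$.

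\begin{lemma}\label{rates}
The sequence $(r_b)$ is nondecreasing and
\begin{equation}\label{rb}
r_b\asymp\int_{[0,1]}\min(b,1/x)\,\La(dx).
\end{equation}
In particular $c\le r_b\le Cb$ and $r_{2b}\le Cr_b$. Moreover $cr_m^{-1/2}\le\rho_m\le C\rho_{2m}$ for $m\geq 2$, and for each fixed integer $A\ge2$,
\begin{equation}\label{rhosum}
\rho_{A^k}\asymp\sum_{j\ge k}r_{A^j}^{-1/2},\qquad k\ge1.
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\sum_{k=2}^b(k-1)\binom bkx^{k-2}(1-x)^{b-k}=\frac{bx-1+(1-x)^b}{x^2}=\sum_{j=0}^{b-2}(b-1-j)(1-x)^j .
\]
So $r_b$ is the $\La$-integral of $\sum_{j\ge0}(1-(j+1)/b)_+(1-x)^j$. This function is nondecreasing in $b$. It is at most $\min(b,1/x)$, and at least $\frac12\sum_{j<\lfloor b/2\rfloor}(1-x)^j\ge c\min(b,1/x)$. This proves the claims on $r_b$. They give $\sum_{m<b\le Am}b^{-1}r_b^{-1/2}\asymp r_m^{-1/2}$, and the claims on $\rho_m$ follow.
\end{proof}

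\subsection{Coming down from infinity}
By Schweinsberg \cite{Sch}, the coalescent comes down from infinity exactly when $\sum_b\ga_b^{-1}<\infty$. This is implied by $\rho_1<\infty$, because $r_b\ge c$. The condition $\rho_1<\infty$ is the coalescent form of Sheu's condition \cite{Sheu} for super-Brownian motion to have a compact range. Our main theorems assume neither condition.

\section{The $\La$-Fleming-Viot process and its lookdown construction}\label{s3}

\subsection{The lookdown construction}
We use the construction of Donnelly and Kurtz \cite{DK}, as presented in \cite{BB,LZ1}. There is one particle at each level $i=1,2,\ldots$, with location $X_i(t)\in\RR^d$. The initial locations are i.i.d.\ with an arbitrary law $\mu$.

The birth events $(t,J)$, where $J$ is a set of levels, form a Poisson point process. Each pair $J=\{i,j\}$ occurs at rate $\La(\{0\})$. In addition, events of \emph{size} $x\in(0,1)$ occur at rate $x^{-2}\La(dx)$, and in such an event each level belongs to $J$ independently with probability $x$. At an event $(t,J)$ the particle at level $\min J$ places a child, at its own location, on every other level of $J$. The old particles keep their order and move up to fill the remaining levels. Between events, level $i$ follows the increments of a standard Brownian motion $\mathbf B_i$. The initial locations, the birth events and the $\mathbf B_i$ are independent.

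The $\La$-Fleming-Viot process $X$ is the c\`adl\`ag version of
\[
X(t)=\lim_{n\to\infty}\frac1n\sum_{i=1}^n\delta_{X_i(t)} .
\]
Let $(\cF_t)$ be the usual augmentation of the filtration of the measure-valued process $X$, and let $(P_t)$ be the heat semigroup. We use the following standard facts; see \cite{DK,BB}.
\begin{itemize}
\item[(F1)] For each fixed $t$, given $X(t)$, the locations $X_1(t),X_2(t),\ldots$ are i.i.d.\ with law $X(t)$.
\item[(F2)] $X$ is a strong Markov process and $\EE X(t)(f)=\mu(P_tf)$ for bounded Borel $f$.
\item[(F3)] $X$ jumps only at events of positive size. At an event of size $x$ it goes from its current state $\nu$ to $(1-x)\nu+x\delta_y$, where $y$ is sampled from $\nu$.
\end{itemize}
Since $x<1$ and $y\in\supp\nu$ in (F3), almost surely
\begin{equation}\label{left}
\supp X(t)=\supp X(t-)\quad\text{for all }t>0.
\end{equation}

\subsection{The genealogy in the lookdown construction}
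For $s\le t$, let $L_i^t(s)$ be the level at time $s$ of the ancestor of the particle at level $i$ at time $t$. It is determined by the events in $(s,t]$ and is nondecreasing in $s$. Let $N_n(s,t)$ be the number of ancestors at time $s$ of the particles at levels $[n]=\{1,\ldots,n\}$ at time $t$. These ancestors occupy exactly the levels $1,\ldots,N_n(s,t)$; see \cite[Lemma 3.1]{LZ1}. Given the birth events, the displacement along an ancestral line is a Brownian motion, and lines that do not meet have independent displacements.

Put
\[
Z_n(s,t)=\sum_{(u,J):\,s<u\le t}\big(\#(J\cap[n])-1\big)_+ .
\]

\begin{lemma}\label{count}
We have $N_n(s,t)\ge n-Z_n(s,t)$. If $Z_n(s,t)\ge n$, then $N_{2n}(s,t)\le n$.
\end{lemma}

\begin{proof}
Going backwards in time, an event $(u,J)$ lowers the current number $N$ of ancestors by $(\#(J\cap[N])-1)_+$. This is at most the corresponding term of $Z_n$ when $N\le n$, and at least that term when $N\ge n$.
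\end{proof}

\section{The dimension of the support for the $\La$-Fleming-Viot process}\label{s4}

Write $S(t)=\supp X(t)$ and $S(E)=\bigcup_{t\in E}S(t)$. We use the maximum norm $\|\cdot\|$ on $\RR^d$, so the closed ball $\BB(y,R)$ is a cube. Lebesgue measure is denoted by $|\cdot|$. A standard Brownian motion $\mathbf B$ satisfies
\begin{equation}\label{gauss}
\PP\Big(\sup_{u\le h}\|\mathbf B(u)\|\ge R\Big)\le2d\,e^{-R^2/(2h)} .
\end{equation}

\subsection{The main results}
Hausdorff and packing dimension are written $\dim_H$ and $\dim_P$; see \cite{Fal}. Let $\cN(F,\delta)$ be the least number of sets of diameter at most $\delta$ that cover $F$. With $\inf\emptyset=\infty$, define
\[
D=\inf\Big\{z>0:\ \inf_{m\ge1}m\rho_m^z=0\Big\}.
\]
This agrees with the formula in the introduction. Put $\bar\rho_m=\rho_m\wedge1$ and
\[
\Phi(\delta)=\min_{m\ge1}\ m\max(1,\bar\rho_m/\delta)^d,\qquad0<\delta<1.
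\]
Taking $m=1$ shows that $\Phi(\delta)\le\delta^{-d}$. Hence the minimum is attained at some $m\le\delta^{-d}$.

\begin{theorem}\label{main1}
Let $X$ be any $\La$-Fleming-Viot process with underlying Brownian motion in $\RR^d$, where $d\ge1$ and $\La(\{1\})=0$. With probability one, for every $t>0$ and every bounded open set $U$ that meets $S(t)$,
\begin{itemize}
\item[(i)] $\dim_H(S(t)\cap U)=d\wedge D$;
\item[(ii)] $\cN(S(t)\cap U,\delta)=\delta^{o(1)}\,\Phi(\delta)$ as $\delta\to0$;
\item[(iii)] $\displaystyle\dim_P(S(t)\cap U)=\limsup_{\delta\to0}\frac{\log\Phi(\delta)}{\log(1/\delta)}$.
\end{itemize}
In particular, {\rm(i)} and {\rm(iii)} give the dimensions of $S(t)$ for all $t>0$.
\end{theorem}

For $E\subset\RR$ and $z>0$ let
\[
\cM^z(E)=\inf\Big\{\sum_im_i\rho_{m_i}^z:\ E\subset\bigcup_iI_i,\ |I_i|\le\rho_{m_i}^2\Big\},
\]
where the infimum is over countable families of intervals $I_i$ and integers $m_i\ge1$. Define
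\[
D(E)=\inf\{z>0:\cM^z(E)=0\}.
\]
The set function $\cM^z$ is monotone and countably subadditive, and $\cM^z(E)=0$ for all $z>D(E)$. Note that $D(\{t\})=D$.

\begin{theorem}\label{main2}
In the setting of Theorem \ref{main1}, with probability one,
\[
\dim_HS(E)=d\wedge D(E)\quad\text{for every nonempty set }E\subset(0,\infty).
\]
\end{theorem}

In Corollary \ref{sumformula} we show that $D(E)$ can be replaced by $D+2\dim_HE$ when either $E$ or $\La$ is regular.

\subsection{Some estimates on the $\La$-coalescent}
The next lemma, combined with Lemma \ref{count}, says that halving $n$ blocks takes a time of order $1/r_n$. This is the time scale behind the speed of coming down from infinity in \cite{BBL}. We need error bounds that can be summed over a grid of times.

\begin{lemma}\label{tails}
Let $n\ge2$ and $Z=Z_n(s,s+h)$.
\begin{itemize}
\item[(i)] If $h\ga_n\ge2n$, then $\PP(Z<n)\le\exp(-1/(2h|\La|))$.
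\item[(ii)] If $\La$ is carried by $[0,1/48]$, $e^{-n/12}\le h<1$ and $h\ga_n\le n/4$, then $\PP(Z>n/2)\le Ch^3$.
\end{itemize}
\end{lemma}

\begin{proof}
The variable $Z$ is compound Poisson, with
\[
\log\EE e^{\xi Z/n}=h\sum_{k=2}^n\binom nk\la_{n,k}\big(e^{\xi(k-1)/n}-1\big),\qquad\xi\in\RR.
\]
Since $(k-1)^2\le k(k-1)$, the binomial theorem gives, for $w>0$,
\begin{equation}\label{second}
\sum_{k=2}^n(k-1)^2\binom nk\la_{n,k}w^{k-2}\le n^2\int(1-x+xw)^{n-2}\La(dx).
\end{equation}

(i) Use $e^{-y}-1\le-y+y^2/2$ for $y\ge0$, and \eqref{second} with $w=1$. For $\xi>0$ we get
\[
\PP(Z<n)\le e^{\xi}\,\EE e^{-\xi Z/n}\le\exp\big(-\xi+h|\La|\xi^2/2\big).
\]
Now take $\xi=1/(h|\La|)$.

(ii) Take $\xi=12\log(1/h)\in(0,n]$ and $w=e^{\xi/n}\le1+2\xi/n$. For $x\le1/48$ we have $(1-x+xw)^{n-2}\le e^{\xi/24}=h^{-1/2}$. By $e^y-1\le y+y^2e^y$ for $y\geq 0$, and \eqref{second},
\[
\log\EE e^{\xi Z/n}\le\xi/4+e|\La|\xi^2h^{1/2}\le\xi/4+C.
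\]
Hence $\PP(Z>n/2)\le Ce^{-\xi/4}=Ch^3$.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{upper}
Suppose that $\rho_1<\infty$ and fix $0<t_0<T$. Almost surely, for all large $m$ and every interval $I\subset[t_0,T]$ with $|I|\le\rho_m^2$, the set $S(I)$ is contained in a union of at most $2m$ closed balls of radius $C\rho_m\sqrt{\log m}$. In particular $S(t)$ is compact for all $t>0$.
\end{proposition}

\begin{proof}
Let $h_k$ be the smallest integer power of $2$ with $h_k\ge2/r_{2^k}$. By Lemma \ref{rates}, $(h_k)$ is nonincreasing, $h_k\ge c2^{-k}$ and $\sum_{j\ge k}\sqrt{h_j}\asymp\rho_{2^k}$. We claim that almost surely, for all large $k$ and all $s\in h_k\ZZ\cap[0,T+1]$,
\begin{gather}
N_{2^{k+1}}(s,s+h_k)\le2^k,\label{halve}\\
\|X_i(s)-X_{L_i^s(v)}(v)\|\le3\sqrt{k\max(s-v,h_k)}\quad\text{for }i\le2^k,\ 0\le v\le s.\label{disp}
\end{gather}
By Lemmas \ref{count} and \ref{tails}(i), the probability that \eqref{halve} fails for some $s$ is at most $Ch_k^{-1}e^{-c/h_k}\le Ch_k$, which is summable. For \eqref{disp}, apply \eqref{gauss} with $R=2\sqrt{kh}$ to the ancestral line of level $i$ at time $s$, for each $h\in\{h_k,2h_k,4h_k,\ldots\}$ with $h\le2(T+1)$. There are at most $Ck4^k$ triples $(s,i,h)$, and each contributes at most $2de^{-2k}$. This is summable too, so the claim follows from the Borel-Cantelli lemma.

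Let $m$ be large, let $2^{k-1}<m\le2^k$, and let $I$ have endpoints $t_1\le t_2$. Put $v=t_1-2\sum_{j\ge k}h_j>0$. Consider any level $i$ and any dyadic rational $q\in[t_1,t_2+\rho_m^2]$. Choose $K\in\{2k,4k,8k,\ldots\}$ so large that $i\le2^K$ and $q\in h_K\ZZ$. Set $s_K=q$, and for $j=K-1,\ldots,k$ let $s_j$ be the largest element of $h_j\ZZ$ with $s_j\le s_{j+1}-h_j$. Then $s_{j+1}-s_j<2h_j$, so $s_k\ge v$. By \eqref{halve} and downward induction, $L_i^q(s_j)\le2^j$ for $k\le j\le K$. In particular $L_i^q(v)\le2^k$.

For $l=2k,4k,\ldots,K/2$ we have $s_{2l}-s_l\le2lh_l$. By \eqref{disp} with index $2l$, the displacement of the ancestral line between $s_l$ and $s_{2l}$ is at most
\[
6l\sqrt{h_l}\le12\sum_{l/2<j\le l}\sqrt{h_j}.
\]
These bounds add up to at most $C\rho_m$. Also $\max(s_{2k}-v,h_{2k})\le C\rho_m^2$, so by \eqref{disp} with index $2k$ the displacement between $v$ and $s_{2k}$ is at most $C\rho_m\sqrt k$. Thus $X_i(q)$ belongs to the closed set
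\[
F=\bigcup_{j\le2^k}\BB\big(X_j(v),C\rho_m\sqrt{\log m}\big),
\]
which does not depend on $i$ or $q$. Therefore $X(q)(F)=1$ for all these $q$. Right continuity gives $X(t)(F)=1$ for all $t\in I$.
\end{proof}

\begin{corollary}\label{upperdim}
Almost surely, $\dim_HS(E)\le D(E)$ for every nonempty $E\subset(0,\infty)$.
\end{corollary}

\begin{proof}
We may assume that $D(E)<\infty$, so that $\rho_1<\infty$, and that $E\subset[t_0,T]$ with $t_0,T$ rational. Let $z'>z>D(E)$. For $\eta\in(0,1)$, cover $E$ by intervals $I_i\subset[t_0,T]$ with $|I_i|\le\rho_{m_i}^2$ and $\sum_im_i\rho_{m_i}^z<\eta$. If $\eta$ is small, all the $m_i$ are large enough for Proposition \ref{upper}. Since $\log m_i\le z\log(1/\rho_{m_i})$, the resulting cover of $S(E)$ satisfies
\[
\sum_i2m_i\big(C\rho_{m_i}\sqrt{\log m_i}\big)^{z'}\le C\sum_im_i\rho_{m_i}^z\le C\eta .
\]
Hence $\dim_HS(E)\le z'$.
\end{proof}

\subsection{Some estimates on the transport of mass}\label{transport}
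In this subsection we delete all birth events of size greater than $1/48$. Thus $X$ is the Fleming-Viot process for the restriction of $\La$ to $[0,1/48]$, with any initial state; we call it the \emph{truncated process}. The numbers $\ga_b$, $r_b$ and $\rho_m$ still refer to the original $\La$. Truncation lowers the rates, so Lemma \ref{tails}(ii) can be used with these $\ga_b$.

In the first lemma, the event $\Gamma$ is the same for all sets $G$. This is what permits a union bound over exponentially many sets.

\begin{lemma}\label{step}
Let $n$ be even, $s\ge0$ and $s'=s+h$, where $e^{-n/12}\le h<1$ and $h\ga_n\le n/4$. There is an event $\Gamma\in\sigma(X(s),X(s'))$ with $\PP(\Gamma^c)\le Ch^3$ such that for every Borel set $G$ and every $p>0$,
\[
\PP\big(\Gamma,\ X(s)(P_h\one_G)\ge8p,\ X(s')(G)<p\ \big|\ \cF_s\big)\le4e^{-np/3}.
\]
\end{lemma}

\begin{proof}
Put
\[
\Xi=\{N_n(s,s')\ge n/2\},\qquad\Gamma=\{\PP(\Xi\mid X(s),X(s'))\ge1/2\}.
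\]
By Markov's inequality and Lemmas \ref{count} and \ref{tails}(ii), $\PP(\Gamma^c)\le2\PP(\Xi^c)\le Ch^3$. Let $\Theta$ be the event that $X(s)(P_h\one_G)\ge8p$ and $X(s')(G)<p$, and let $Y=\#\{j\le n:X_j(s')\in G\}$.

Condition on $X(s)=\nu$, where $\nu(P_h\one_G)\ge8p$. By (F1), the system after time $s$ is then a lookdown system with initial law $\nu$. On $\Xi$, each of the first $n/2$ particles at time $s$ has a descendant among the first $n$ levels at time $s'$. Choose the lowest one for each. The event $\Xi$ and these choices depend only on the birth events in $(s,s']$, and the $n/2$ chosen lines do not meet. So, given the birth events, the chosen descendants have i.i.d.\ locations with law $\nu P_h$. The expected number of them in $G$ is at least $4np$, and Chernoff's bound gives
\[
\PP(\Xi,\ Y<2np\mid X(s)=\nu)\le e^{-np/2}.
\]
On the other hand, by (F1) for the system started from $\nu$, the variable $Y$ is binomial with parameters $n$ and $X(s')(G)$, given $X(s')$. Chernoff's bound now gives
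\[
\PP(X(s')(G)<p,\ Y\ge2np\mid X(s)=\nu)\le e^{-np/3}.
\]
Hence $\PP(\Xi\cap\Theta\mid X(s))\le2e^{-np/3}$. Both $\Gamma$ and $\Theta$ belong to $\sigma(X(s),X(s'))$. By the Markov property of $X$ and the definition of $\Gamma$,
\[
\PP(\Gamma\cap\Theta\mid\cF_s)=\PP(\Gamma\cap\Theta\mid X(s))\le2\,\PP(\Xi\cap\Theta\mid X(s))\le4e^{-np/3}.\qedhere
\]
\end{proof}

We now choose the scales. Fix $a\in(0,d)$, $\ep\in(0,1/2)$, $T>0$ and a closed cube $W$ with sides parallel to the axes. Put
\begin{equation}\label{theta}
\theta=\tfrac18(1-2^{a-d})\,2^{-d}(4\pi)^{-d/2}e^{-8d}.
\end{equation}
Then choose an even integer $A$ with $A^{\ep/2}\theta\ge1$, and let $n_k=A^k$. Thus $n_k\theta^k\ge n_k^{1-\ep/2}$. For $k\ge1$ define
\[
\bar\ell_k=(8r_{n_k})^{-1/2},\qquad\Sigma_k=1+\sum_{j=1}^k\bar\ell_j,\qquad
\ell_k=\frac{\bar\ell_k}{\Sigma_k^2},\qquad R_k=\sum_{j\ge k}\ell_j .
\]
The factor $\Sigma_k^{-2}$ matters only when $\rho_1=\infty$. The sequences $(\bar\ell_k)$ and $(\ell_k)$ are nonincreasing and, with $\Sigma_0=1$,
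\[
\Sigma_k^{-1}-\Sigma_{k+1}^{-1}\le\ell_k\le\Sigma_{k-1}^{-1}-\Sigma_k^{-1}.
\]
So $R_1\le1$. Using $\Sigma_k\le Ck$ and Lemma \ref{rates}, we obtain
\begin{equation}\label{ell}
c/n_k\le\ell_k\le1/k,\qquad\ell_{k+1}\ge c\ell_k,\qquad R_{k+1}\ge cR_k .
\end{equation}
By \eqref{rhosum}, $(\Sigma_k)$ is bounded if and only if $\rho_1<\infty$. Therefore
\begin{equation}\label{Rk}
R_k\asymp\rho_{n_k}\ \text{ if }\rho_1<\infty,\qquad R_k\ge\Sigma_k^{-1}\ge c/k\ \text{ if }\rho_1=\infty .
\end{equation}

A \emph{$k$-window} is an interval $[s,s']\subset[0,T+1]$ such that $s'\in\ell_{k+1}^2\ZZ$ and $s$ is the largest element of $\ell_k^2\ZZ$ with $s\le s'-\ell_k^2$. Its length lies in $[\ell_k^2,2\ell_k^2)$. By \eqref{ell} there are at most $C\ell_k^{-2}\le Cn_k^2$ of them, and each meets at most $C$ others. For large $k$, Lemma \ref{step} applies to every $k$-window with $n=n_k$. We say that a $k$-window $[s,s']$ \emph{fails for} a set $G$ if
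\[
X(s)(P_{s'-s}\one_G)\ge8\theta^{k+1}\quad\text{and}\quad X(s')(G)<\theta^{k+1}.
\]

The \emph{dyadic cubes} are $W$ and the closed cubes obtained from it by repeated bisection of the sides. Write $\sigma(Q)$ for the side length of $Q$. From now on $k$ is so large that $R_k\le\sigma(W)$, and $\sigma_k$ is the dyadic side length with $\sigma_k\le R_k<2\sigma_k$. For a family $\cQ$ of dyadic cubes, let $W_k(\cQ)$ be the union of the dyadic cubes of side $\sigma_k$ that are contained in no member of $\cQ$. These compact sets decrease with $k$. Put
\[
G_k(\cQ)=\{y:\dist(y,W_k(\cQ))\le2R_k-\sigma_k\}.
\]
This set depends only on the members of $\cQ$ of side at least $\sigma_k$. Let $H_k(\cQ)$ be their number.

\begin{lemma}\label{union}
Almost surely, for all large $k$ and simultaneously for all families $\cQ$, at most $H_{k+1}(\cQ)\,n_k^{\ep-1}$ of the $k$-windows fail for $G_{k+1}(\cQ)$.
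\end{lemma}

\begin{proof}
Let $\Gamma_k$ be the intersection of the events $\Gamma$ of Lemma \ref{step} over all $k$-windows. Then $\PP(\Gamma_k^c)\le C\ell_k^{-2}\ell_k^6$, so almost surely $\Gamma_k$ holds for all large $k$.

Fix a Borel set $G$ and an integer $M\ge1$. Any $M$ of the $k$-windows include $M'=\lceil M/C\rceil$ pairwise disjoint ones. Apply Lemma \ref{step} with $p=\theta^{k+1}$ to disjoint windows in succession, and sum over the choice of these windows. For large $k$ this gives
\[
\PP(\Gamma_k,\text{ at least $M$ $k$-windows fail for }G)
\le\big(Cn_k^2e^{-n_k\theta^{k+1}/3}\big)^{M'}\le\exp\big(-cMn_k^{1-\ep/2}\big).
\]
There are at most $Cn_k^d$ dyadic cubes of side at least $\sigma_{k+1}$. So the families with $H_{k+1}(\cQ)\le Mn_k^{1-\ep}$ produce at most $\exp(CMn_k^{1-\ep}\log n_k)$ different sets $G_{k+1}(\cQ)$. The product of the last two bounds is summable over $M\ge1$ and large $k$. By the Borel-Cantelli lemma, almost surely for all large $k$, if $M\ge1$ of the $k$-windows fail for $G_{k+1}(\cQ)$, then $H_{k+1}(\cQ)>Mn_k^{1-\ep}$.
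\end{proof}

The next lemma lets us pass from grid times to arbitrary times. Write $F^\eta$ for the closed $\eta$-neighborhood of $F$.

\begin{lemma}\label{sudden}
Fix a compact set $F$ and $\eta>0$. Almost surely, for all large $k$, all $s\in\ell_k^2\ZZ\cap(0,T+1]$ and all $t\in[s-\ell_k^2,s]$,
\[
X(s)(F^\eta)\ge\theta^k\quad\Longrightarrow\quad S(t)\cap F^{2\eta}\ne\emptyset .
\]
\end{lemma}

\begin{proof}
Let $O=\{y:\dist(y,F)<2\eta\}$ and $\tau=\inf\{u\ge s-\ell_k^2:X(u)(O)=0\}$. As $O$ is open and $X$ is right continuous, $X(\tau)(O)=0$ on $\{\tau\le s\}$. By (F2) and \eqref{gauss},
\[
\EE\big[X(s)(F^\eta);\,\tau\le s\big]\le2d\exp\big(-\eta^2/(2\ell_k^2)\big).
\]
If the implication fails for some $t$, then $\tau\le s$ and $X(s)(F^\eta)\ge\theta^k$. The probability that this happens for some $s$ is at most $C\ell_k^{-2}\theta^{-k}\exp(-\eta^2/(2\ell_k^2))$. This is summable because $\ell_k\le1/k$.
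\end{proof}

\subsection{The lower bound}
We keep the parameters of Section \ref{transport}. Consider a countable family of sets $O_i\subset\RR^d$, with numbers $\delta_i>0$ such that $O_i$ has diameter at most $\delta_i$. We measure its size at scale $R_k$ by
\[
V_k=\sum_i\min(1,\delta_i/R_k)^a .
\]
The following lemma is deterministic. The heavy cubes in its proof come from the usual stopping-time argument for dyadic Hausdorff content.

\begin{lemma}\label{geometry}
If $\delta_i<\sigma(W)$ for all $i$, there is a family $\cQ$ of dyadic cubes such that, for all $k$ with $R_k\le\sigma(W)$,
\begin{itemize}
\item[(i)] $H_k(\cQ)\le CV_k$, where $C$ depends only on $a$ and $d$;
\item[(ii)] $P_h\one_{G_{k+1}(\cQ)}\ge8\theta$ on $G_k(\cQ)$ for all $h\in[\ell_k^2,2\ell_k^2]$.
\end{itemize}
Moreover, $\bigcap_kW_k(\cQ)$ meets none of the sets $O_i$.
\end{lemma}

\begin{proof}
For each $i$, select the dyadic cubes with side in $(\delta_i,2\delta_i]$ that meet $O_i$. There are at most $2^d$ of them. Let $\cC$ be the set of all selected cubes, and put
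\[
w(Q)=\sum_{Q'\in\cC,\ Q'\subset Q}\sigma(Q')^a .
\]
Call a dyadic cube $Q$ \emph{heavy} if $w(Q)\ge\sigma(Q)^a$. Let $\cQ$ be the family of heavy cubes, and drop it from the notation. Every selected cube is heavy. So $W_k\cap O_i=\emptyset$ as soon as $\sigma_k\le\delta_i$, which proves the last assertion.

(i) The number of heavy cubes of side $\sigma$ is at most
\[
\sum_{Q'\in\cC,\ \sigma(Q')\le\sigma}(\sigma(Q')/\sigma)^a .
\]
Summing over the dyadic lengths $\sigma\ge\sigma_k$ gives
\[
H_k\le\frac1{1-2^{-a}}\sum_{Q'\in\cC}\min(1,\sigma(Q')/\sigma_k)^a\le CV_k .
\]

(ii) Let $Q$ be one of the cubes that form $W_k$. It is not contained in any heavy cube. The maximal heavy cubes $Q''\subset Q$ have disjoint interiors and sides at most $\sigma_k/2$. Their total volume is therefore
\[
\sum_{Q''}\sigma(Q'')^d\le(\sigma_k/2)^{d-a}\sum_{Q''}w(Q'')\le(\sigma_k/2)^{d-a}w(Q)<2^{a-d}\sigma_k^d .
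\]
It follows that
\begin{equation}\label{thick}
|Q\cap W_{k+1}|\ge(1-2^{a-d})\sigma_k^d .
\end{equation}
Let $y\in G_k$, and choose such a cube $Q$ with $\dist(y,Q)\le2R_k-\sigma_k$. We claim that
\begin{equation}\label{room}
|G_{k+1}\cap\BB(y,4\ell_k)|\ge(1-2^{a-d})(\ell_k/2)^d .
\end{equation}

Suppose first that $R_{k+1}<\ell_k$. Then $R_k<2\ell_k$, so $Q\subset\BB(y,2R_k)\subset\BB(y,4\ell_k)$. Also $\sigma_k>R_k/2\ge\ell_k/2$. So \eqref{room} follows from \eqref{thick}.

Suppose now that $R_{k+1}\ge\ell_k$, and put $g=2R_{k+1}-\sigma_{k+1}\ge\ell_k$. By \eqref{thick}, $Q$ contains one of the cubes that form $W_{k+1}$, and every point of $Q$ is within distance $\sigma_k-\sigma_{k+1}$ of that cube. So there is $y_1\in W_{k+1}$ with
\[
\|y-y_1\|\le2R_k-\sigma_{k+1}=g+2\ell_k .
\]
On the segment from $y_1$ to $y$ choose $y_2$ with $\|y_2-y_1\|\le g-\ell_k$ and $\|y_2-y\|\le3\ell_k$. Then $\BB(y_2,\ell_k)\subset G_{k+1}\cap\BB(y,4\ell_k)$, and \eqref{room} holds again.

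For $h\in[\ell_k^2,2\ell_k^2]$, the heat kernel from $y$ at time $h$ is at least $(4\pi\ell_k^2)^{-d/2}e^{-8d}$ on $\BB(y,4\ell_k)$. Together with \eqref{room} and \eqref{theta}, this gives (ii).
\end{proof}

We return to the original process $X$. The next proposition says that a small family of sets can cover the support only at a small set of times.

\begin{proposition}\label{lower}
There is a constant $C_0\ge1$ for which the following holds almost surely. The set of times $t>0$ at which $S(t)$ meets the interior of $W$ is contained in a countable union of sets $E'$, each having this property for some index $k_0=k_0(E')$: for every family $(O_i,\delta_i)$ with $C_0V_{k_0}<1$, the set
\[
\Big\{t\in E':S(t)\cap W\subset\bigcup_iO_i\Big\}
\]
can be covered by a collection that consists, for each $k\ge k_0$, of at most $C_0V_kn_k^{\ep-1}$ intervals of length $4R_k^2$.
\end{proposition}

\begin{proof}
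We first treat the truncated process on $(0,T]$, for an integer $T$. Work on the event of probability one on which \eqref{left} holds, Lemma \ref{union} holds for all $k$ beyond a random index $k_1$, and Lemma \ref{sudden} holds for all rational $\eta>0$ and all finite unions $F$ of dyadic cubes. For $k_0\ge k_1$ let
\[
E'=\big\{t\in(2R_{k_0}^2,T]:\ X(s)(W)\ge\theta^{k_0}\text{ for all }s\in[t-2R_{k_0}^2,t)\big\}.
\]
If $t\le T$ and $S(t)$ meets the interior of $W$, then $X(t-)$ charges that interior by \eqref{left}. Hence $\liminf_{s\uparrow t}X(s)(W)>0$, and $t\in E'$ when $k_0$ is large.

Let $C_0V_{k_0}<1$. Then $\delta_i<R_{k_0}\le\sigma(W)$ for all $i$, so Lemma \ref{geometry} provides a family $\cQ$. If $C_0$ is large, then $H_{k_0}=0$, so that $G_{k_0}\supset W$. By \eqref{ell} we may also assume that $H_{k+1}\le C_0V_k$ for all $k\ge k_0$. The choice of $C_0$ does not depend on $T$ or on the initial state. By Lemma \ref{union}, at most $C_0V_kn_k^{\ep-1}$ of the $k$-windows fail for $G_{k+1}$. To each failing $k$-window $[s,s']$, $k\ge k_0$, attach the interval $[s'-2R_k^2,s'+2R_k^2]$.

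Let $t\in E'$ lie in none of these intervals. We show that $S(t)\cap W$ is not covered by the $O_i$. For $K>k_0$, let $s_K$ be the least element of $\ell_K^2\ZZ$ with $s_K\ge t$. For $k=K-1,\ldots,k_0$, let $s_k$ be the largest element of $\ell_k^2\ZZ$ with $s_k\le s_{k+1}-\ell_k^2$. Since $\sum_{j\ge k}\ell_j^2\le R_k^2$,
\[
t-2R_k^2\le s_k<t+\ell_K^2\quad(k_0\le k\le K),\qquad s_{k_0}<t .
\]
Thus $[s_k,s_{k+1}]$ is a $k$-window with $|s_{k+1}-t|\le2R_k^2$, and it does not fail for $G_{k+1}$. Since $t\in E'$, we have $X(s_{k_0})(G_{k_0})\ge\theta^{k_0}$. If $X(s_k)(G_k)\ge\theta^k$, then Lemma \ref{geometry}(ii) gives
\[
X(s_k)\big(P_{s_{k+1}-s_k}\one_{G_{k+1}}\big)\ge8\theta^{k+1},
\]
and therefore $X(s_{k+1})(G_{k+1})\ge\theta^{k+1}$. By induction,
\[
X(s_K)(G_K)\ge\theta^K\quad\text{for every }K>k_0 .
\]
Fix $j\ge k_0$ and a rational $\eta>0$. For large $K$ we have $G_K\subset W_j^\eta$, so $S(t)$ meets $W_j^{2\eta}$ by Lemma \ref{sudden}. Since $S(t)$ is closed and the sets $W_j$ are compact and decreasing, $S(t)$ meets $\bigcap_jW_j$. By Lemma \ref{geometry}, this gives a point of $S(t)\cap W$ outside all the $O_i$. Taking the union over $T$ completes the proof for the truncated process.

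For the original process, the events of size greater than $1/48$ form a Poisson process of finite rate, independent of the other events. Let $\tau_1<\tau_2<\cdots$ be their times and let $\tau_0=0$. On $[0,\tau_{j+1}-\tau_j)$, the process $X(\tau_j+\cdot)$ agrees with a truncated process $X^{(j)}$ started from $X(\tau_j)$. Applying \eqref{left} to both processes, we get
\[
S(\tau_j+u)=\supp X^{(j)}(u)\quad\text{for }0<u\le\tau_{j+1}-\tau_j .
\]
Take the sets $E'$ obtained for $X^{(j)}$, translate them by $\tau_j$, and intersect them with $(\tau_j,\tau_{j+1}]$. As $j$ varies, these sets have the required property.
\end{proof}

In the two proofs below we work on the event of probability one on which Proposition \ref{lower} holds for all rational $a$ and $\ep$ and all cubes $W$ with rational vertices. If $\rho_1<\infty$, we also require Proposition \ref{upper} for all rational $t_0$ and $T$. Constants may now depend on the sample point and on $t$.

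\begin{proof}[\bf Proof of Theorem \ref{main1}]
Fix $t$ and $U$. Choose a rational cube $W\subset U$ whose interior meets $S(t)$, and rational numbers $a\in(0,d)$ and $\ep\in(0,1/2)$. Then $t$ belongs to one of the sets $E'$. If $(O_i,\delta_i)$ covers $S(t)\cap U$, Proposition \ref{lower} shows that either $C_0V_{k_0}\ge1$, or $C_0V_kn_k^{\ep-1}\ge1$ for some $k\ge k_0$. In both cases $V_k\ge cn_k^{1-\ep}$ for some $k$, with $c$ independent of the cover. By \eqref{Rk} we have $R_k\ge c\bar\rho_{n_k}/k$, and $k^a\le Cn_k^\ep$. So every cover of $S(t)\cap U$ satisfies
\begin{equation}\label{key}
\sum_i\min(1,\delta_i/\bar\rho_m)^a\ge c\,m^{1-2\ep}\quad\text{for some }m\ge1 .
\end{equation}

(i) Let $a<d\wedge D$, and choose $\ep$ with $a/(1-2\ep)<D$. Then $\inf_mm^{1-2\ep}\bar\rho_m^{\,a}>0$. By \eqref{key}, $\sum_i\delta_i^a\ge c$ for every cover, so $\dim_H(S(t)\cap U)\ge a$. The reverse bound is Corollary \ref{upperdim} with $E=\{t\}$.

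(ii) Apply \eqref{key} with all $\delta_i$ equal to $\delta$. For some $m$,
\[
\cN(S(t)\cap U,\delta)\ge c\,m^{1-2\ep}\max(1,\bar\rho_m/\delta)^a .
\]
If $m\le\delta^{-d}$, the right side is at least $c\,\delta^{2d\ep+d-a}\Phi(\delta)$. If $m>\delta^{-d}$, it is at least $c\,\delta^{2d\ep-d}\ge c\,\delta^{2d\ep}\Phi(\delta)$. Since $\ep$ and $d-a$ can be arbitrarily small, the lower bound follows.

For the upper bound, let $m\le\delta^{-d}$ attain the minimum in $\Phi(\delta)$. If $\rho_1<\infty$ and $m$ exceeds a threshold that does not depend on $\delta$, Proposition \ref{upper} gives
\[
\cN(S(t),\delta)\le Cm\big(1+\rho_m\sqrt{\log m}/\delta\big)^d\le C(\log(1/\delta))^{d/2}\,\Phi(\delta).
\]
In the remaining cases $\bar\rho_m\ge c$, and then $\cN(U,\delta)\le C\delta^{-d}\le C\Phi(\delta)$.

(iii) By (ii), the right side of (iii) is the upper box dimension of $S(t)\cap U$, so it bounds the packing dimension from above. Let $U'$ be an open ball that meets $S(t)$ and has its closure in $U$, and let $F$ be the closure of $S(t)\cap U'$. If an open set $O$ meets $F$, then $O\cap U'$ meets $S(t)$. So by (ii), $F\cap O$ has the same upper box dimension as $F$ and as $S(t)\cap U$. A compact set whose nonempty relatively open subsets all have the same upper box dimension has that packing dimension \cite[Corollary 3.9]{Fal}. Since $F\subset S(t)\cap U$, this proves (iii).
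\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
By Corollary \ref{upperdim}, it remains to show that $D(E)\le\dim_HS(E)$ when $\dim_HS(E)<d$. In this case $D<d$ by Theorem \ref{main1}. Hence $\rho_1<\infty$ and $R_k\asymp\rho_{n_k}$.

Take a rational $a\in(\dim_HS(E),d)$, any $z>a$, and a rational $\ep\in(0,1/2)$ with $\ep<(1-\ep)(z-a)/a$. The sets $E'$ of Proposition \ref{lower}, for all rational cubes $W$, form a countable cover of $(0,\infty)$. So it is enough to prove that $\cM^z(E\cap E')=0$ for each of them.

Let $\eta>0$, and cover $S(E)$ by a family $(O_i,\delta_i)$ with $\sum_i\delta_i^a<\eta$. Then $V_k\le\eta R_k^{-a}$. For small $\eta$ we have $C_0V_{k_0}<1$ and $C_0\eta\le1$. Hence $E\cap E'$ is covered by a collection that consists, for each $k\ge k_0$, of
\[
M_k\le C_0\,\eta\,R_k^{-a}n_k^{\ep-1}
\]
intervals of length $4R_k^2$. Each of these splits into at most $C$ intervals of length at most $\rho_{n_k}^2$. If $M_k\ge1$, then $R_k^a\le n_k^{\ep-1}$. Therefore
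\[
\cM^z(E\cap E')\le C\sum_kM_kn_kR_k^z\le C\eta\sum_{k:\,M_k\ge1}n_k^\ep R_k^{z-a}
\le C\eta\sum_kn_k^{\ep-(1-\ep)(z-a)/a}.
\]
The last series converges, and $\eta$ is arbitrary. Thus $D(E)\le z$, and the result follows on letting $a$ and $z$ decrease to $\dim_HS(E)$.
\end{proof}

\begin{corollary}\label{sumformula}
With probability one,
\begin{equation}\label{sum}
\dim_HS(E)=d\wedge(D+2\dim_HE)
\end{equation}
for every nonempty $E\subset(0,\infty)$ with $\dim_HE=\dim_PE$. If $D=\infty$, or if $\log m/\log(1/\rho_m)$ converges, then \eqref{sum} holds for every nonempty $E\subset(0,\infty)$. For every $\La$ and all $0<t_1<t_2$, the closed range $\overline{S([t_1,t_2])}$ has Hausdorff dimension $d\wedge(D+2)$.
\end{corollary}

\begin{proof}
Since $D(E)\ge D$, we may assume that $D<\infty$. If $z_0<D\le D(E)<z$ and $|I|\le\rho_m^2$, then
\[
m\rho_m^z\ge c\rho_m^{z-z_0}\ge c|I|^{(z-z_0)/2}.
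\]
So $\dim_HE\le(z-z_0)/2$, which gives $D(E)\ge D+2\dim_HE$.

If $E$ is bounded and has upper box dimension less than $w$, it can be covered by at most $\rho_m^{-2w}$ intervals of length $\rho_m^2$ for all large $m$. Then $\cM^z(E)\le\liminf_mm\rho_m^{z-2w}=0$ for $z>D+2w$. A set of packing dimension less than $w$ is a countable union of such sets. Hence $D(E)\le D+2\dim_PE$ for every $E$, and the first claim follows from Theorem \ref{main2}.

Suppose that $\log m/\log(1/\rho_m)\to D$, and let $z>z_1>D$. For a short interval $I$ of positive length, take the largest $m$ with $\rho_m^2\ge|I|$. Then $\rho_m^2\le C|I|$ by Lemma \ref{rates}, and $m\rho_m^z\le\rho_m^{z-z_1}\le C|I|^{(z-z_1)/2}$. This gives $D(E)\le D+2\dim_HE$ for every $E$.

Finally, by Proposition \ref{upper}, $\overline{S([t_1,t_2])}$ is covered by $Cm\rho_m^{-2}$ closed balls of radius $C\rho_m\sqrt{\log m}$ for all large $m$. So its dimension is at most $D+2$. The lower bound follows from \eqref{sum}.
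\end{proof}

\subsection{Examples}
Define the upper index of the coalescent by
\[
\beta^*=\limsup_{b\to\infty}\frac{\log\ga_b}{\log b}\in[1,2].
\]

\subsubsection{Coalescents for which the upper index determines the dimension}

\begin{proposition}\label{index}
If $r_b/(\log b)^p\to\infty$ for every $p>0$, then
\begin{equation}\label{logrho}
\log(1/\rho_m)=\tfrac12\log r_m+o(\log m).
\end{equation}
Consequently $D=2/(\beta^*-1)$, with the convention $2/0=\infty$.
\end{proposition}

\begin{proof}
Lemma \ref{rates} gives $\rho_m\ge cr_m^{-1/2}$. For the converse, let $\eta>0$ and $M=\lceil\exp(m^\eta)\rceil$. The hypothesis with $p=2+1/\eta$ gives
\[
\rho_M\le C(\log M)^{1-p/2}\le Cm^{-1/2}\le Cr_m^{-1/2}.
\]
Hence $\rho_m\le r_m^{-1/2}\log M+\rho_M\le Cm^\eta r_m^{-1/2}$.
\end{proof}

\begin{remark}
Theorem 4.1 of \cite{LZ1} assumes that $\sum_{b>m}\ga_{b,m}^{-1}\le Cm^{-\alpha}$ for certain rates $\ga_{b,m}\le\ga_b$. This implies $m/\ga_{2m}\le Cm^{-\alpha}$, and so $r_b\ge cb^\alpha$. Then $\rho_m\le Cm^{-\alpha/2}$ and $\Phi(\delta)\le C\delta^{-2/\alpha}$. Under that assumption we therefore get, almost surely for all $t>0$, that $S(t)$ is compact and
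\[
d\wedge\frac2{\beta^*-1}=\dim_HS(t)\le\dim_PS(t)\le\frac2\alpha .
\]
\end{remark}

\subsubsection{The Beta$(2-\beta,\beta)$-Fleming-Viot process}

\begin{proposition}\label{beta}
Let $\La$ be the Beta$(2-\beta,\beta)$ distribution with $\beta\in(1,2)$, or let $\La(\{0\})>0$ and $\beta=2$. For any $d\ge1$, with probability one,
\[
\dim_HS(t)=\dim_PS(t)=d\wedge\frac2{\beta-1},\qquad
\dim_HS(E)=d\wedge\Big(\frac2{\beta-1}+2\dim_HE\Big)
\]
for all $t>0$ and all nonempty $E\subset(0,\infty)$.
\end{proposition}

\begin{proof}
By \eqref{rb}, $r_b\asymp b^{\beta-1}$. So $\rho_m\asymp m^{-(\beta-1)/2}$, $D=2/(\beta-1)$ and $\Phi(\delta)\le C\delta^{-(d\wedge D)}$. Apply Theorem \ref{main1} and Corollary \ref{sumformula}.
\end{proof}

\subsubsection{Coalescents for which the upper index does not determine the dimension}
Fix $\kappa\in(0,1/4)$. Choose $u_1\ge2$ so large that $\exp(u^\kappa)\ge u^2$ for all $u\ge u_1$, and put
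\[
u_{j+1}=\exp(u_j^\kappa),\qquad\La=\sum_{j\ge1}u_j^{-1/2}\delta_{1/u_j}.
\]

\begin{proposition}\label{irregular}
This coalescent has upper index $\beta^*=3/2$. With probability one, for all $t>0$ the set $S(t)$ is compact, and
\[
\dim_HS(t)=d\wedge\frac{4(1-2\kappa)}{1-4\kappa},\qquad\dim_PS(t)=d .
\]
\end{proposition}

\begin{proof}
By \eqref{rb}, $r_b\asymp u_j^{1/2}+bu_{j+1}^{-1/2}$ for $u_j\le b\le u_{j+1}$. So $r_b\le Cb^{1/2}$, and this order is attained at $b=\lceil u_j\rceil$. Hence $\beta^*=3/2$. The two terms are equal at $v_j=(u_ju_{j+1})^{1/2}$, and $\log(v_j/u_j)\asymp u_j^\kappa$. Summing over $b$, we find
\[
\rho_m\asymp
\begin{cases}
u_j^{-1/4}\big(1+\log(v_j/m)\big),&u_j\le m\le v_j,\\
u_{j+1}^{1/4}m^{-1/2}+u_{j+1}^{\kappa-1/4},&v_j\le m\le u_{j+1}.
\end{cases}
\]
In particular $\rho_1<\infty$, so the supports are compact.

Put $z=4(1-2\kappa)/(1-4\kappa)$, and let $j$ be large. In the second range, the first term is at least $m^{-1/z}$ when $m\le u_{j+1}^{1-2\kappa}$, and the second term is at least $m^{-1/z}$ when $m\ge u_{j+1}^{1-2\kappa}$. At $m=\lceil u_{j+1}^{1-2\kappa}\rceil$ we have $\rho_m\asymp m^{-1/z}$. In the first range, if $m\le v_j^{1/2}$, then $\rho_m\ge cu_j^{\kappa-1/4}\ge cm^{-1/z}$, because $1/4-\kappa\le1/z$. If $m>v_j^{1/2}$, then $\rho_m\ge cu_j^{-1/4}\ge c(\log m)^{-1/(4\kappa)}$. It follows that $D=z$.

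Now take $\delta=v_j^{-1/d}$. For $m\ge v_j$ we have $m\ge\delta^{-d}$, while for $m\le v_j$ we have $\bar\rho_m\ge cu_j^{-1/4}\ge c(\log(1/\delta))^{-1/(4\kappa)}$. So $\Phi(\delta)=\delta^{-d+o(1)}$ along this sequence, and Theorem \ref{main1} completes the proof.
\end{proof}

\begin{remark}
In Proposition \ref{irregular} we have $2/(\beta^*-1)=4$, whereas $D$ takes every value in $(4,\infty)$ as $\kappa$ varies. These coalescents satisfy $r_b\ge c(\log b)^{1/(2\kappa)}$. So in Proposition \ref{index} it is not enough to assume the hypothesis for a single $p$, however large.
\end{remark}

\end{document}
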